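# The perturbation $\varphi_{2,1}$ of the $M(p,p')$ models and polynomial–character identities with logarithmically many quasi-particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove subtraction-free polynomial identities of Rogers–Ramanujan type for every character of every minimal model $M(p,p')$, $p<p'<2p$, perturbed by $\varphi_{2,1}$. The bosonic sides are alternating sums of $q$-trinomial coefficients. The fermionic sides are built from forms with at most $3\log_2\big((p'-p)(2p-p')\big)$ summation variables. For the unitary series this replaces the $p-1$ variables of Berkovich and McCoy by at most $3\log_2(p-1)$. We also show that the order $\log p$ is optimal among sums in which each variable enters the $q$-binomials with bounded total coefficient.

## 1. Introduction

For integers $L\ge0$, $A$ and $\nu$, the $q$-trinomial coefficients of Andrews and Baxter [1] are
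$$\binom{L}{A}^{\nu}=\sum_{j}\frac{q^{j(j+A-\nu)}(q)_L}{(q)_j(q)_{j+A}(q)_{L-2j-A}}. \tag{1.1}$$
Here $(q)_n=(1-q)\cdots(1-q^n)$, and $1/(q)_n=0$ for $n<0$. We write
$${n\brack k}_q=\frac{(q)_n}{(q)_k(q)_{n-k}} \tag{1.2}$$
if $k$ and $n-k$ are non-negative integers, and set this symbol to zero otherwise. The normalized Virasoro characters of $M(p,p')$ are [2]
$$\chi^{p,p'}_{a,s}(q)=\frac1{(q)_\infty}\sum_{\mu\in\mathbb Z}\Big\{q^{pp'\mu^2+\mu(p'a-ps)}-q^{(p\mu+a)(p'\mu+s)}\Big\}. \tag{1.3}$$
The perturbation $\varphi_{2,1}$ is relevant for $p<p'<2p$. It corresponds to a finitization of (1.3) in which $1/(q)_\infty$ is replaced by $q$-trinomials with $A=2p\mu+a\mp b$.

Berkovich and McCoy [3] found fermionic forms for a complete set of these polynomials when $p'=p+1$. Their forms have $p-1$ summation variables, one for each species of quasi-particle. They also pointed out that the three-state Potts model $M(5,6)$ has a form with two species, whereas theirs has four.

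For general $p'$, identities for the character with $|p'a-ps|=1$ were conjectured by Berkovich, McCoy and Pearce [4], and many of them were proved by Warnaar [5]. Trinomial identities for $M(k,2k\pm1)$ were obtained in [6]. Welsh [7] gave fermionic expressions for all minimal characters, and also for the $q$-binomial finitizations of Forrester and Baxter [8], where some end points require minus signs. In all these works the number of variables is governed by the partial quotients of $p'/p$. It grows linearly with $p$ along the unitary series.

In this paper we treat all models with $p<p'<2p$, all their characters and all superscripts $\nu$, using $O(\log p)$ variables. We also prove a lower bound of the same order.

The saving comes from changing the base $q$ to $q^2$ repeatedly. Bressoud, Ismail and Stanton [9] used such changes to obtain $(k+1)$-fold sums for certain products of modulus $2^k+4$. Berkovich and Warnaar [10] found changes of base that preserve positivity. Our proof works directly with recurrences and has two main steps. One is an operator version of the Burge transform [11, 12]. The other is a non-commutative version of cyclic reduction for tridiagonal systems [13]. We alternate them as in the binary Euclidean algorithm [14].

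The results are stated in Section 2. Section 3 derives recurrences for the bosonic polynomials, and Section 4 solves them in fermionic form. Section 5 gives the character identities, and Section 6 lists some open questions. The lower bound is proved in Appendix A.

## 2. Identities

Throughout, $p$ and $p'$ are coprime with $p<p'<2p$. We put
$$P=p'-p,\qquad Q=2p-p'. \tag{2.1}$$
These are coprime positive integers with $P+Q=p$. The labels $a,b,s$ are integers satisfying
$$1\le a,b\le p-1,\qquad 0\le s-b\le P,\qquad 0\le 2b-s\le Q. \tag{2.2}$$
Every $s$ with $1\le s\le p'-1$ occurs: write $s=2i+j$ with $0\le i\le P$, $0\le j\le Q$, and take $b=i+j$. For $\nu\in\mathbb Z$ the bosonic polynomials are
$$\begin{aligned}B^\nu_{a,b}(L,s)=\sum_{\mu\in\mathbb Z}\Big\{&q^{pp'\mu^2+\mu(p'a-p(s+\nu))}\binom{L}{2p\mu+a-b}^{\nu}\\&-q^{(p\mu+a)(p'\mu+s)-\nu(p\mu+b)}\binom{L}{2p\mu+a+b}^{\nu}\Big\}.\end{aligned}\tag{2.3}$$
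For $p'=p+1$ the allowed values are $s=b,b+1$. In that case $B^0_{a,b}(L,s)$ and $B^1_{a,b}(L,s)$ are the polynomials $B^p_{a,b}(L,s)$ and $\tilde B^p_{a,b}(L,s+1)$ of [3].

To describe the fermionic side, consider three operations on pairs:
$$\begin{aligned}\mathsf S&:(P,Q)\to(P,Q-P)&&\text{if }P<Q,\\ \mathsf H&:(P,Q)\to(P,Q/2)&&\text{if $Q$ is even},\\ \mathsf T&:(P,Q)\to(Q,P).\end{aligned}\tag{2.4}$$
A *reduction* is a word $w=w_1\cdots w_\ell$ in these letters which, read from the left, takes $(P,Q)$ to $(1,1)$. Let $q_t=q^{2^h}$, where $h$ is the number of letters $\mathsf H$ preceding $w_t$. We attach a variable $k_t$ to each letter $\mathsf S$, and two variables $k_t,n_t$ to each letter $\mathsf H$. Together they form a vector $\mathbf m$ of dimension
$$d(w)=\#\mathsf S+2\,\#\mathsf H .$$

Given $\mathbf u=(u_0,\dots,u_\ell)$ with $u_t\in\mathbb Z^2$, define $(x_\ell,y_\ell)=u_\ell$ and
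$$(x_{t-1},y_{t-1})=u_{t-1}+\begin{cases}(x_t+2k_t,\;x_t+y_t)&w_t=\mathsf S,\\ (x_t+2k_t,\;2y_t+2n_t)&w_t=\mathsf H,\\ (y_t,\;x_t)&w_t=\mathsf T.\end{cases}\tag{2.5}$$
We use the symmetric $q$-binomials
$$\langle k,n\rangle_q=q^{-kn/2}{k+n\brack k}_q,\qquad\text{except that }\langle0,-1\rangle_q=1. \tag{2.6}$$
They are invariant under $q\to1/q$. Set
$$W_t=\begin{cases}\langle k_t,\,x_t+y_t-1\rangle_{q_t}&w_t=\mathsf S,\\ \langle n_t,\,x_t-n_t\rangle_{q_t}\,\langle k_t,\,y_t+n_t-1\rangle_{q_t^2}&w_t=\mathsf H,\\ 1&w_t=\mathsf T.\end{cases}\tag{2.7}$$
For $\mathbf A\in\mathbb Q^{d(w)}$ the fundamental fermionic form is
$$f_w(L;\mathbf u;\mathbf A)=\sum_{\mathbf m}q^{N(N+x_0)/4+\mathbf A\cdot\mathbf m}{L\brack N}_q\prod_{t=1}^{\ell}W_t,\qquad N=x_0+y_0. \tag{2.8}$$
The sum runs over those $\mathbf m\in\mathbb Z_{\ge0}^{d(w)}$ for which all $x_t,y_t\ge0$. It is finite, because $N\ge2\sum_i m_i+\text{const}$.

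The *binary reduction* is defined as follows. If one entry of the pair is even, halve it. Otherwise subtract the smaller entry from the larger. Insert $\mathsf T$ whenever the entry to be changed stands first, and stop at $(1,1)$. Each $\mathsf H$ halves the product of the entries, no letter increases it, and each $\mathsf S$ is followed at once by $\mathsf H$. Hence for this word
$$d(w)\le3\log_2(PQ),\qquad \ell\le3\log_2(PQ). \tag{2.9}$$

**Polynomial identities**

**Theorem 1.** *Let $w$ be any reduction, let $a,b,s$ satisfy (2.2), and let $\nu\in\mathbb Z$. There is a finite list of triples $(e,\mathbf u,\mathbf A)$, independent of $L$, such that for all $L\ge0$*
$$B^\nu_{a,b}(L,s)=\sum_{(e,\mathbf u,\mathbf A)}q^{e}f_w(L;\mathbf u;\mathbf A). \tag{2.10}$$
*The right side can also be written as a single sum over $O(\ell)$ variables, whose summand is a quadratic power of $q$ times a product of $q$-binomials (1.2), (2.6).*

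*For the binary reduction, each form in (2.10) has at most $3\log_2\big((p'-p)(2p-p')\big)$ variables, and the single sum has $O(\log p)$ variables.*

The list is generated by the substitutions of Section 4.1. For labels at a corner of the Kac table the outcome is short enough to display.

**Theorem 2.** *Let $p'=p+1$, $p\ge3$ and $s\in\{1,2\}$, and let $w$ be a reduction of $(1,p-1)$ in the letters $\mathsf S,\mathsf H$. Define $x_t,y_t$ by (2.5) with $u_\ell=(0,0)$ and $u_t=(0,1)$ for $t<\ell$, and define $K$ by $2K+p-2=x_0+y_0$. Then*
$$\begin{aligned}B^0_{p-1,1}(L,s)=\sum_{\mathbf m\ge0}\;&q^{K(K+p-s)+x_0^2/4}{L\brack 2K+p-2}_q\prod_{w_t=\mathsf S}q_t^{x_t^2/4}{x_t+y_t+k_t\brack k_t}_{q_t}\\&\times\prod_{w_t=\mathsf H}q_t^{(x_t+n_t(n_t-1))/2}{x_t\brack n_t}_{q_t}{y_t+n_t+k_t\brack k_t}_{q_t^2}.\end{aligned}\tag{2.11}$$

**Optimality**

A *positive sum* in $d$ variables is an expression
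$$G(L)=\sum_{\mathbf m\in\mathbb Z^d}q^{\Phi(\mathbf m,L)}\prod_{j=1}^J{\alpha_j+\beta_j\brack\alpha_j}_{q^{c_j}} \tag{2.12}$$
with finitely many non-zero terms for each $L\ge0$. Here $\alpha_j,\beta_j$ are affine functions of $(\mathbf m,L)$ with integer coefficients, while $\Phi$ and the $c_j$ are arbitrary. The *valency* of the variable $m_i$ is
$$C_i=\sum_j\Big(\Big|\frac{\partial\alpha_j}{\partial m_i}\Big|+\Big|\frac{\partial\beta_j}{\partial m_i}\Big|\Big). \tag{2.13}$$
For example, the forms of [3], once split into parity classes, are positive sums whose valencies are bounded independently of $p$.

**Theorem 3.** *(i) If $B^\nu_{a,b}(L,s)$ equals a finite sum of positive sums for all $L\ge0$, then one of them satisfies*
$$C_1C_2\cdots C_d\ge\tfrac12\,\phi(2p), \tag{2.14}$$
*where $\phi$ is Euler's function.*

*(ii) There is an absolute constant $C_0\ge2$ such that, for the binary reduction, each form (2.8) is a finite sum of positive sums in $d(w)$ variables with all valencies at most $C_0$.*

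If all valencies are at most $C$, then (2.14) and $\phi(2p)\ge\sqrt p$ give
$$d\ge\frac{\log(p/4)}{2\log C}.$$
So for every fixed $C\ge C_0$ the least possible number of variables has order exactly $\log p$, uniformly in $p'$ and in the labels.

Two choices of $w$ deserve comment. A word without $\mathsf H$ gives identities in the single base $q$. In particular, for $p'=p+1$ and $w=\mathsf S^{p-2}$, (2.8) has the quadratic form of [3] with the variable $m_1$ of that paper summed out. At the other extreme, for $p=2^\ell+1$ and $w=\mathsf H^\ell$, the sum (2.11) has $2\ell-1$ variables, since $n_\ell=0$. For $M(1025,1026)$ this is $19$ in place of $1024$.

## 3. Bosonic Recurrences

As in [5], we put $N=2j+A$ in (1.1) and obtain
$$\binom LA^{\nu}=\sum_{N\ge0}q^{(N^2-A^2)/4-\nu(N-A)/2}{L\brack N}_q{N\brack (N-A)/2}_q. \tag{3.1}$$
Fix $a$. Let $\epsilon(h)=\pm1$ if $h\equiv\pm a\pmod{2p}$, and let $\epsilon(h)=0$ otherwise. For $N\in\mathbb Z$ and $(i,j)$ in the rectangle $0\le i\le P$, $0\le j\le Q$, define
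$$F_{i,j}(N)=q^{(a-i)^2/4}\sum_{h\in\mathbb Z}\epsilon(h)\,q^{\frac{P(h^2-a^2)}{4p}-\frac{i(h-a)}2}{N\brack (N+h-i-j)/2}_q. \tag{3.2}$$

Insert (3.1) into (2.3), with $h=a+2p\mu$ in the first term and $h=-a-2p\mu$ in the second. Put $r=s-b$. In both terms $A=\pm(h-b)$, and the exponent of $q$ becomes
$$\frac{P(h^2-a^2)}{4p}-\frac{r(h-a)}2+\frac{N^2-(a-b)^2}4-\frac{\nu(N-a+b)}2 .$$
Therefore
$$B^\nu_{a,b}(L,s)=q^{-\frac{(a-b)^2+(a-r)^2}4}\sum_{N\ge0}q^{\frac{N^2}4-\frac{\nu(N-a+b)}2}{L\brack N}_qF_{r,\,b-r}(N). \tag{3.3}$$
By (2.2), the point $(r,b-r)$ lies in the rectangle.

**Closing properties and initial values**

The substitutions $h\to-h$ and $h\to2p-h$ change the sign of the summand of $F_{0,0}$ and of $F_{P,Q}$ respectively. Hence
$$F_{0,0}=F_{P,Q}=0. \tag{3.4}$$
At every other point we have $1\le i+j\le p-1$, and
$$F_{i,j}(0)=q^{(a-i)^2/4}\,\delta_{i+j,a}. \tag{3.5}$$

**Pascal triangle recurrences**

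For $N\ge1$ we apply to (3.2) the two relations
$${N\brack m}_q=q^{N-m}{N-1\brack m-1}_q+{N-1\brack m}_q=q^m{N-1\brack m}_q+{N-1\brack m-1}_q .$$
The factors $q^{N-m}$ and $q^m$ contain $q^{\mp(h-a)/2}$, which shifts $i$ to $i\pm1$. The result is
$$F_{i,j}(N)=q^{\pm j/2+(2N-1)/4}F_{i\pm1,j}(N-1)+F_{i,j\mp1}(N-1). \tag{3.6}$$

Let $V$ be the space of functions $f:\mathbb Z\to\mathbb Q(q^{1/4})$ that vanish for all sufficiently negative $N$. Let $\delta_n\in V$ be the indicator function of $N=n$. Define
$$(Xf)(N)=q^{(2N-1)/4}f(N-1),\qquad (Yf)(N)=f(N-1),\qquad\kappa=q^{1/2}, \tag{3.7}$$
so that $XY=\kappa YX$. Then (3.5) and (3.6) combine into
$$F_{i,j}=\kappa^{\pm j}XF_{i\pm1,j}+YF_{i,j\mp1}+\sigma^\pm_{i,j}, \tag{3.8}$$
with the *sources*
$$\sigma^\pm_{i,j}=q^{(a-i)^2/4}\,\delta_{i+j,a}\,\delta_0 . \tag{3.9}$$
Equation (3.8) holds for each sign for which both points on its right side lie in the rectangle.

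## 4. Fermionic Recursion Relations

We now study (3.8) with arbitrary sources in $V$ and with more general operators. The *order* of a non-zero $f\in V$ is the least $N$ with $f(N)\ne0$. We require that $X$ and $Y$ be invertible, that each raise the order by a fixed positive integer, and that $XY=\kappa YX$ with $\kappa$ a power of $q^{1/2}$. Power series in $X$ and $Y$ then act on $V$. In particular,
$$U=(1-X^2)^{-1}$$
is defined.

### 4.1 Reduction of the system

We show that each letter of (2.4) turns (3.8) into a system of the same shape on the new rectangle. Primes denote the new data.

Suppose that $0<j<Q$ and $0\le i\pm1\le P$. In the equation with sign $\pm$ at $(i,j)$, eliminate $F_{i\pm1,j}$ by the equation with sign $\mp$ at $(i\pm1,j)$. This gives
$$F_{i,j}=\kappa^{\pm j}UXY\,F_{i\pm1,j\pm1}+UY\,F_{i,j\mp1}+U\tau^\pm_{i,j},\qquad \tau^\pm_{i,j}=\sigma^\pm_{i,j}+\kappa^{\pm j}X\sigma^\mp_{i\pm1,j}. \tag{4.1}$$

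*The letter $\mathsf S$.* For $0\le i\le P$ and $0\le j\le Q-P$ set
$$F'_{i,j}=\kappa^{i^2/2}F_{i,i+j},\qquad Y'=UY,\qquad X'=\kappa^{-1/2}XY',\qquad\kappa'=\kappa. \tag{4.2}$$
Wherever the new system requires an equation, we have $0<i+j<Q$, so (4.1) applies at $(i,i+j)$. Since
$$\pm(i+j)+\tfrac12i^2-\tfrac12(i\pm1)^2=\pm j-\tfrac12,$$
it yields (3.8) for the primed data, with
$$\sigma'^{\pm}_{i,j}=\kappa^{i^2/2}\,U\tau^\pm_{i,i+j}. \tag{4.3}$$

The remaining unknowns are recovered from (3.8). If $j<i$, the lower sign is available, and it increases $j-i$ by one in both terms. If $j-i>Q-P$, the upper sign is available, and it decreases $j-i$ by one. By iteration, every $F_{i,j}$ is a finite sum of monomials $q^eX^xY^y$, with $x,y\ge0$, applied to the $F'$ and to the old sources.

*The letter $\mathsf H$.* For $0\le i\le P$ and $0\le j\le Q/2$ set
$$F'_{i,j}=F_{i,2j},\qquad Y'=YUY,\qquad X'=(1+Y')X,\qquad\kappa'=\kappa^2. \tag{4.4}$$
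Take (3.8) at $(i,2j)$, and eliminate $F_{i,2j\mp1}$ by (4.1) with the same sign. The coefficient of $F'_{i,j\mp1}$ is $Y'$. The coefficient of $F'_{i\pm1,j}$ is
$$\kappa^{\pm2j}\big(X+\kappa^{-1}YUXY\big)=\kappa'^{\pm j}X'.$$
Thus (3.8) holds for the primed data, with
$$\sigma'^{\pm}_{i,j}=\sigma^\pm_{i,2j}+YU\tau^\pm_{i,2j\mp1}. \tag{4.5}$$
The $F_{i,j}$ with $j$ odd are recovered from (4.1). We use the upper sign if $i<P$ and the lower sign if $i=P$.

*The letter $\mathsf T$.* Multiplying (3.8) by $\kappa^{ij}$ gives (3.8) for
$$F'_{j,i}=\kappa^{ij}F_{i,j},\qquad \sigma'^{\mp}_{j,i}=\kappa^{ij}\sigma^\pm_{i,j},\qquad X'=Y,\quad Y'=X,\quad\kappa'=\kappa^{-1}. \tag{4.6}$$

In (4.2) and (4.4) we have $XY'=\kappa'Y'X$. Hence $X'Y'=\kappa'Y'X'$ in all three cases, and the new operators meet our requirements. The new values at the origin and at the opposite corner are $F_{0,0}$ and $F_{P,Q}$, up to powers of $q$.

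### 4.2 Expansion of monomials

Put $Z(x,y)=\kappa^{-xy/2}X^xY^y$, and define $Z'$ in the same way from the primed data. Then
$$Z(x,y)\,Z(\tilde x,\tilde y)=\kappa^{(x\tilde y-\tilde xy)/2}Z(x+\tilde x,\,y+\tilde y). \tag{4.7}$$
We claim that for $x,y\ge0$
$$\mathsf S:\quad Z'(x,y)=\sum_{k\ge0}\kappa^{k}\langle k,x+y-1\rangle_{\kappa^2}\,Z(x+2k,\,x+y), \tag{4.8}$$
$$\mathsf H:\quad Z'(x,y)=\sum_{k,n\ge0}\kappa^{-n}\langle n,x-n\rangle_{\kappa^2}\langle k,y+n-1\rangle_{\kappa^4}\,Z(x+2k,\,2y+2n), \tag{4.9}$$
$$\mathsf T:\quad Z'(x,y)=Z(y,x). \tag{4.10}$$

The last formula is immediate. For $\mathsf S$, put $m=x+y$. Then $Z'(x,y)=\kappa^{-xm/2}X^xY'^m$, and the $q$-binomial theorem gives
$$Y'^m=\prod_{l=0}^{m-1}(1-\kappa^{-2l}X^2)^{-1}\;Y^m=\sum_{k\ge0}\kappa^{-k(m-1)}\langle k,m-1\rangle_{\kappa^2}X^{2k}Y^m .$$
The exception in (2.6) covers the case $m=0$. This proves (4.8).

For $\mathsf H$, the same theorem gives
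$$X'^x=\prod_{l=0}^{x-1}(1+\kappa^{2l}Y')\;X^x=\sum_{n\ge0}\kappa^{-n(x+1)}\langle n,x-n\rangle_{\kappa^2}X^xY'^n,$$
$$Y'^m=\prod_{l=0}^{m-1}(1-\kappa^{-2-4l}X^2)^{-1}\;Y^{2m}=\sum_{k\ge0}\kappa^{-2km}\langle k,m-1\rangle_{\kappa^4}X^{2k}Y^{2m}.$$
Substituting both into $Z'(x,y)=\kappa^{-xy}X'^xY'^y$, with $m=y+n$, proves (4.9).

### 4.3 Proof of (2.10)

We define *elementary operators* by induction on the word. For the empty word they are the monomials $q^eZ(x,y)$ with $x,y\ge0$. For $w=w_1w'$ they are the operators
$$q^eZ(u)\,E'\,Z(v),\qquad u,v\in\mathbb Z^2, \tag{4.11}$$
whose expansion in $X,Y$ has no negative powers, where $E'$ is elementary for $w'$ and $(X',Y')$. The identity is elementary. So is the product of an elementary operator with $X$ or $Y$ on either side.

**Lemma.** *If (3.4) and (3.8) hold and $w$ is a reduction, then each $F_{i,j}$ is a finite sum of terms $E\sigma$, with $E$ elementary for $w$ and $\sigma$ a source.*

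*Proof.* For the empty word, $(P,Q)=(1,1)$, and we have $F_{0,1}=\sigma^+_{0,1}$ and $F_{1,0}=\sigma^-_{1,0}$.

Otherwise apply the first letter. By induction, each $F'$ is a finite sum of terms $E'\sigma'$. Section 4.1 expresses the $F$ through the $F'$ and the $\sigma$, and it expresses the $\sigma'$ through the $\sigma$. All coefficients there are products of $X$, $Y$, $U$ and powers of $q$. So no minus signs or negative powers of $X,Y$ arise.

It remains to bring each term to the shape (4.11). For $\mathsf T$ there is nothing to do. For $\mathsf S$ we use $U=Y'Y^{-1}$ in (4.3). For $\mathsf H$ we use
$$UY=Y^{-1}Y',\qquad UXY=XY^{-1}Y',\qquad YU=Y'Y^{-1},\qquad U=Y^{-1}Y'Y^{-1}$$
in (4.1) and (4.5). Each factor $Y'$ is either adjacent to $E'$, and is absorbed into it, or itself serves as $E'$. ∎

Now expand an elementary operator by (4.8)–(4.10), starting from the last letter. At the letter $w_t$ we have $\kappa^2=q_t^{\pm1}$. The exponents of the monomials therefore obey (2.5), where each $u_t$ with $t<\ell$ is the corresponding $u+v$ of (4.11). The binomials are the $W_t$ of (2.7). By (4.7)–(4.9), every remaining exponent of $q$ is affine in $\mathbf m$. Thus
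$$E=q^{e}\sum_{\mathbf m}q^{\mathbf A\cdot\mathbf m}\Big(\prod_tW_t\Big)Z(x_0,y_0). \tag{4.12}$$
For the operators (3.7) we have
$$Z(x,y)\,\delta_0=q^{x(x+y)/4}\,\delta_{x+y}. \tag{4.13}$$
Each source (3.9) is either zero or a power of $q$ times $\delta_0$. We substitute the Lemma, (4.12) and (4.13) into (3.3), and absorb $q^{-\nu N/2}$ into $e$ and $\mathbf A$. This establishes (2.10).

### 4.4 Merging the terms of (2.10)

In the proof of the Lemma, a term arises from one choice at each of $\ell+1$ stages. The *state* of a stage consists of the index of an unknown and the index of a source, including its sign. A choice leads either to a state of the next stage or to a final state, which we mark by an additional flag and which then persists. The choice also supplies the factors placed on the two sides of $E'$.

The only choice with an unbounded number of outcomes is the recovery of unknowns for $\mathsf S$. After $n$ uses of (3.8) with a fixed sign, the coefficient of $F_{i\pm v,\,j\mp(n-v)}$ is
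$$\kappa^{\pm jv}{n\brack v}_{\kappa^{-2}}X^vY^{n-v}, \tag{4.14}$$
because moving a $Y$-step in front of an $X$-step multiplies the weight by $\kappa^{-2}$. A source met at that point has the same coefficient.

Hence the choices at each stage fall into a bounded number of types. Each type is parametrized by the integer points of a bounded polytope of bounded dimension. The coordinates are the two states, the numbers $n,v$, and integer halves of row indices, which express parity conditions. The exponents of $X,Y,Y'$ that a choice supplies are affine in these coordinates. Its scalar weight is a quadratic power of $q$ times at most one binomial (4.14).

For each stage and type, introduce an integer $\theta\ge0$ and a separate copy of the coordinates. Require the $\theta$ of each stage to sum to $1$. Multiply by $\theta$ the constant terms in the inequalities and exponents of that type. Since the polytope is bounded, $\theta=0$ forces the copy to vanish, and its weight is then $1$.

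Summing over types now gives the actual states, and the actual vectors $u,v$ of (4.11), as linear functions of the new variables. Agreement of consecutive states is a linear condition. So is the condition $i+j=a$ in (3.9). We impose an inequality $\gamma\ge0$ by the factor ${\gamma\brack0}_q$, and an equation $\gamma=0$ by ${0\brack\gamma}_q$. By (3.9), (4.7) and (4.13), the total exponent of $q$ is quadratic in all the variables.

Only a bounded number of variables has been added per stage. Together with (2.9), this completes the proof of Theorem 1.

### 4.5 Proof of (2.11)

Here $P=1$ and $a=Q=p-1$. The only non-zero sources are $\sigma^+_{0,Q}$ and $\sigma^-_{1,Q-1}$. They equal $\kappa^QXg$ and $Yg$ respectively, where
$$g=q^{(Q-1)^2/4}\,\delta_{-1}.$$
We may therefore delete all sources and replace the corner value $F_{1,Q}=0$ by $g$. The substitutions of Section 4.1 still apply. At every stage, (3.8) and $F_{0,0}=0$ give
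$$F_{0,1}=\kappa XF_{1,1},\qquad F_{1,0}=YF_{1,1}. \tag{4.15}$$

For $\mathsf S$ we have $F'_{0,1}=F_{0,1}$, so $F_{1,1}=\kappa^{-1/2}Y'F'_{1,1}$. For $\mathsf H$ we have $F'_{1,0}=F_{1,0}$, so $F_{1,1}=Y^{-1}Y'F'_{1,1}$. At the last stage, $F_{1,1}$ is a power of $q$ times $g$.

Put $R(x,y)=\kappa^{-x(y-2)/2}Z(x,y)=Y^{y-1}X^xY$. Equations (4.7)–(4.9) give
$$\mathsf S:\quad Y'R'(x,y)=\sum_k\kappa^{x^2/2}{x+y+k\brack k}_{\kappa^2}R(x+2k,\,x+y+1),$$
$$\mathsf H:\quad Y^{-1}Y'R'(x,y)=\sum_{k,n}\kappa^{x+n(n-1)}{x\brack n}_{\kappa^2}{y+n+k\brack k}_{\kappa^4}R(x+2k,\,2y+2n+1).$$
Iterating from $R(0,0)=1$ produces the two products in (2.11).

For the operators (3.7), $R(x,y)\,\delta_{-1}=q^{x^2/4}\,\delta_{x+y-1}$. With (4.15) and (3.3), the remaining factor is proportional to
$$q^{x_0^2/4+N^2/4+(2-s)N/2}{L\brack N}_q,\qquad N=x_0+y_0=2K+p-2 .$$
This proves (2.11) up to a factor independent of $L$. At $L=p-2$ only $\mathbf m=0$ contributes and both sides equal $1$. Theorem 2 follows.

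## 5. Infinite $L$. Virasoro character identities

Let $f_w(\infty;\mathbf u;\mathbf A)$ denote (2.8) with ${L\brack N}_q$ replaced by $1/(q)_N$. As $L\to\infty$, the coefficients of ${L\brack N}_q$ increase to those of $1/(q)_N$. All terms of (2.10) have non-negative coefficients, so the limit may be taken term by term. On the bosonic side we use [1, (2.48), (2.49)]:
$$\lim_{L\to\infty}\binom LA^0=\frac1{(q)_\infty},\qquad\lim_{L\to\infty}\binom LA^1=\frac{1+q^A}{(q)_\infty}. \tag{5.1}$$

**Character identities**

For $1\le a\le p-1$ and $1\le s\le p'-1$, the list of Theorem 1 with $\nu=0$ gives
$$\chi^{p,p'}_{a,s}(q)=\sum_{(e,\mathbf u,\mathbf A)}q^ef_w(\infty;\mathbf u;\mathbf A). \tag{5.2}$$
As a small example, take $p=5$ and $w=\mathsf{HH}$ in (2.11). For $s=1,2$, with $K=k+l+n$, we obtain
$$\chi^{5,6}_{4,s}(q)=\sum_{k,l,n\ge0}\frac{q^{K(K+5-s)+(k+l)^2+l+n(n-1)/2}}{(q)_{2K+3}}{2l\brack n}_q{k+n+1\brack k}_{q^2}. \tag{5.3}$$

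**Extended character identities**

The list with $\nu=1$ gives
$$\chi^{p,p'}_{a,s+1}(q)+q^{a-b}\chi^{p,p'}_{a,s-1}(q)=\sum_{(e,\mathbf u,\mathbf A)}q^ef_w(\infty;\mathbf u;\mathbf A), \tag{5.4}$$
where $\chi^{p,p'}_{a,0}=\chi^{p,p'}_{a,p'}=0$.

## 6. Closing remarks

Up to powers of $q$, the polynomials (3.2) include the Forrester–Baxter polynomials of $M(P,p)$, which belong to the perturbation $\varphi_{1,3}$. Since $P<p$ is an arbitrary coprime pair, Section 4 also gives subtraction-free formulas with logarithmically many variables for the $\varphi_{1,3}$ finitization of every minimal model.

Several questions remain open. Theorems 1 and 3 determine the order of the least number of quasi-particles, but not the constant. The bound (2.14) does not exclude forms with fewer variables whose valencies grow with $p$. It also concerns the polynomials, and we have not proved a corresponding bound for the characters alone. Finally, our short forms use the bases $q,q^2,q^4,\dots$. We do not know whether $O(\log p)$ variables suffice for the unitary series in the single base $q$.

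## Appendix A

Here we prove Theorem 3. At $q=1$, (2.12) is a positive binomial multisum of the kind studied in [15]. The critical point equations used below are the usual ones for such sums; compare [16].

**The growth rate.** Set $q=1$. Then $\binom LA^\nu$ is the coefficient of $z^A$ in $(1+z+z^{-1})^L$. Averaging over the $2p$-th roots of unity gives
$$B^\nu_{a,b}(L,s)\big|_{q=1}=\frac2p\sum_{k=1}^{p-1}\sin\frac{\pi ka}p\,\sin\frac{\pi kb}p\,\Big(1+2\cos\frac{\pi k}p\Big)^L. \tag{A.1}$$
The term $k=1$ dominates. Hence one of the positive sums $G$ satisfies
$$\limsup_{L\to\infty}G(L)^{1/L}=\lambda,\qquad\lambda=1+2\cos\frac\pi p .$$
The number $\lambda$ is algebraic of degree $\phi(2p)/2$. We show that this degree is at most $C_1\cdots C_d$.

Let $\bar\alpha_j(\xi),\bar\beta_j(\xi)$ be the homogeneous parts of $\alpha_j,\beta_j$, evaluated at $(\mathbf m,L)=(\xi,1)$. Let $\Pi\subset\mathbb R^d$ be the set on which they are all non-negative.

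The non-zero terms of $G$ correspond to the lattice points of the rational polyhedron
$$D=\{L\ge0,\ \alpha_j\ge0,\ \beta_j\ge0\}.$$
There are finitely many for each $L$, and they occur for infinitely many $L$. Hence each $C_i\ge1$, the set $\Pi$ is a non-empty compact rational polytope, and the recession cone of $D$ is the cone over $\Pi$. On $\Pi$ put
$$\eta=\sum_j\Big\{(\bar\alpha_j+\bar\beta_j)\log(\bar\alpha_j+\bar\beta_j)-\bar\alpha_j\log\bar\alpha_j-\bar\beta_j\log\bar\beta_j\Big\},$$
with $0\log0=0$. Then
$$\log\lambda=\max_\Pi\eta. \tag{A.2}$$

Indeed, $D$ lies within bounded distance of its recession cone, so $G(L)$ has polynomially many terms, and Stirling's formula gives $\log\lambda\le\max\eta$. Conversely, let $\xi\in\Pi$ be rational. Adding positive multiples of $(\xi,1)$ with integer entries to a fixed lattice point of $D$ gives $\log\lambda\ge\eta(\xi)$. Rational points are dense in $\Pi$, so (A.2) follows.

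**The critical point equations.** Let the maximum be attained at $\xi^*$. Among the forms $\bar\alpha_j,\bar\beta_j$ that vanish at $\xi^*$, choose $\zeta_1,\dots,\zeta_n$ whose gradients are a basis for the span of the gradients of all of them. Near $\xi^*$, the affine space $\zeta_1=\dots=\zeta_n=0$ lies in $\Pi$, and there
$$\eta=\sum_\gamma\varepsilon_\gamma\,\gamma\log\gamma .$$
Here $\gamma$ runs over $\bar\alpha_j+\bar\beta_j$, $\bar\alpha_j$, $\bar\beta_j$, with signs $\varepsilon_\gamma=+,-,-$, for those $j$ with $\bar\alpha_j(\xi^*)\bar\beta_j(\xi^*)>0$. Note that $\sum\varepsilon_\gamma\gamma=0$ identically.

Write $\gamma=\sum_{i=0}^d\gamma_i\xi_i$ and $\zeta_k=\sum_{i=0}^d\zeta_{ki}\xi_i$, with $\xi_0=1$. Define rational functions over $\mathbb Q$ by
$$\Lambda_i(\xi,\omega)=\prod_\gamma\gamma(\xi)^{\varepsilon_\gamma\gamma_i}\prod_{k=1}^n\omega_k^{-\zeta_{ki}},\qquad0\le i\le d. \tag{A.3}$$
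Let $\mathcal V\subset\mathbb C^{d+n}$ be the set on which all $\gamma$ and all $\omega_k$ are non-zero and
$$\zeta_1=\dots=\zeta_n=0,\qquad\Lambda_1=\dots=\Lambda_d=1. \tag{A.4}$$
By Lagrange's rule, with multipliers $\log\omega_k^*$, the set $\mathcal V$ contains a point $(\xi^*,\omega^*)$ with all $\omega^*_k>0$. At this point
$$\log\Lambda_0=\sum_{i=0}^d\xi_i^*\log\Lambda_i=\eta(\xi^*)=\log\lambda .$$
Along $\mathcal V$ we have
$$\mathrm d\log\Lambda_0=\sum_{i=0}^d\xi_i\,\mathrm d\log\Lambda_i=\sum_\gamma\varepsilon_\gamma\,\mathrm d\gamma-\sum_k\zeta_k\,\mathrm d\log\omega_k=0 .$$
So $\Lambda_0$ is constant on each irreducible component of $\mathcal V$.

After denominators are cleared, the equation $\Lambda_i=1$ has degree at most $C_i$. Bézout's inequality [17] states that the zero set of polynomials of degrees at most $D_1,D_2,\ldots\ge1$ has at most $\prod D_i$ irreducible components. Hence $\Lambda_0$ takes at most $C_1\cdots C_d$ values on $\mathcal V$. This set of values contains $\lambda$ and is stable under all automorphisms of $\mathbb C$. It therefore contains all $\phi(2p)/2$ conjugates of $\lambda$. This proves (i).

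**The valency of (2.8).** By (2.5), the parities of all $x_t,y_t$ are fixed by $\mathbf u$. Replace each $k_t$ by $\lfloor x_{t-1}/2\rfloor$ and each $n_t$ by $\lfloor y_{t-1}/2\rfloor$. This is a triangular unimodular affine change of variables.

The binary reduction is a concatenation of blocks $\mathsf H$, $\mathsf{TH}$, $\mathsf{SH}$, $\mathsf{TSH}$. If $w_t=\mathsf H$ is the last letter of a block, then $x_{t-1}$ and $y_{t-1}$ are determined by the two new variables of that letter. Consequently each new variable occurs only in its own block and the preceding one, or in ${L\brack N}_q$, and it does so with bounded coefficients.

The restrictions $x_t,y_t\ge0$ are imposed by factors ${\gamma\brack0}_q$. The exceptional value in (2.6) is separated off by
$$\langle k,n\rangle_q=q^{-kn/2}{k+n\brack k}_q+{0\brack k}_q{0\brack n+1}_q .$$
Both operations keep the valencies bounded by an absolute constant. This proves (ii).
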